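\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\CO}{\mathcal{O}}

\title[Half-turns in piecewise linear differential systems]
{Half-turns and limit cycles in piecewise linear differential systems with a cubic switching curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bastos, Buzzi, Llibre and Novaes proved that 7 limit cycles can bifurcate from the linear center under piecewise linear perturbations with switching curve $y=x^3$. We give a short elementary proof of their theorem. In half a period, the flow of a linear focus is a homothety. This fact yields the displacement function of an explicit family directly, and its zeros are found by checking the signs of a cubic and a quartic polynomial. Neither the second order Melnikov formula nor Chebyshev systems are needed. As a complement, a small modification of the family gives 9 limit cycles.
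\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Piecewise linear differential systems are the simplest models of mechanical and electrical devices that switch between regimes, see \cite{BBCK}. A linear system has no limit cycles, but two linear systems joined along a curve may have several, and their number depends on the curve. A straight line allows three of them \cite{LP}, and suitably chosen curves allow any number \cite{BM,NP}.

This paper deals with the cubic $\Sigma=h^{-1}(0)$, where $h(x,y)=y-x^3$. As in \cite{BBLN}, let $\mathcal L_h$ be the family of planar piecewise linear systems whose two zones are separated by $\Sigma$. Its {\it Hilbert number} $H_{\mathcal L_h}$ is the supremum of the number of limit cycles of its members. The second order perturbations of the linear center in $\mathcal L_h$ are the systems
\begin{equation}\label{eq:1}
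(\dot x,\dot y)=
\begin{cases}
(y,-x)+\ep F_1^+(x,y)+\ep^2F_2^+(x,y), & y\geq x^3,\\
(y,-x)+\ep F_1^-(x,y)+\ep^2F_2^-(x,y), & y\leq x^3,
\end{cases}
\end{equation}
where the maps $F_i^\pm:\R^2\to\R^2$ are affine and independent of $\ep$. All the limit cycles constructed below cross $\Sigma$ transversally, at two points. Our purpose is to give a simple proof of the main theorem of Bastos, Buzzi, Llibre and Novaes.

\begin{mtheorem}[\cite{BBLN}]\label{main}
The maps $F_i^\pm$ can be chosen so that, for every sufficiently small $|\ep|\neq0$, system \eqref{eq:1} has at least $7$ limit cycles, which tend to $7$ distinct periodic orbits of the linear center as $\ep\to0$. In particular, $H_{\mathcal L_h}\geq7$.
\end{mtheorem}

The proof in \cite{BBLN} first develops a general second order Melnikov formula for nonsmooth systems. It then evaluates this formula for \eqref{eq:1} in polar coordinates, computes eight Wronskians in order to apply Chebyshev theory, and recovers the perturbation from a nonlinear system of equations. The later works \cite{ACCN,SC}, which contain Theorem \ref{main} and treat the curves $y=x^n$ and $y^n=x^m$, also rest on Melnikov formulae and Wronskians. So does \cite{N}, where the vector fields have few parameters and the curve is perturbed as well.

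Theorem \ref{main} is proved in Sections \ref{sec:dis} and \ref{sec:bif}, with no tools beyond variation of constants and the Implicit Function Theorem. We take two foci at the same point, with opposite traces and equal frequencies. Half a turn forwards with one of them is exactly the same map as half a turn backwards with the other. Since $\Sigma$ is symmetric about the origin, this map sends a point of $\Sigma$ to within $\CO(\ep)$ of $\Sigma$. Only two short arcs remain to be compared, and a linear approximation suffices for that.

The formula for the half-turn of a focus is classical. The comparison of forward and backward half-return maps is also standard (see, for instance, \cite{CFN}), as is the splitting of a multiple zero by small coefficients. The function that we obtain is, up to normalization, a particular case of the second order Melnikov function of \cite{BBLN}. Our contribution is the choice of the family and the resulting direct computation.

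The best lower bound that we know of in the literature is $H_{\mathcal L_h}\geq8$, obtained by Andrade, Cespedes, Cruz and Novaes \cite{ACCN} from Melnikov functions of order six. Our family also leads to an improvement of this bound.

\begin{mtheorem}\label{nine}
Some system in $\mathcal L_h$ has at least $9$ limit cycles, so $H_{\mathcal L_h}\geq9$.
\end{mtheorem}

Theorem \ref{nine} is proved in Section \ref{sec:small}, which plays no role in the proof of Theorem \ref{main}.

\section{The displacement function for a class of piecewise linear systems}\label{sec:dis}

We write $z=(x,y)$ and fix
\[
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
S=\begin{pmatrix}2&6\\6&-1\end{pmatrix},\qquad
w=\Big(-\frac{\pi}{6},0\Big).
\]
Given $a,b,c\in\R$, let $Y(z)=2cz+\pi(b,-a)$, and consider the system
\begin{equation}\label{eq:fam}
\dot z=
\begin{cases}
Z^+(z)=(J+\ep S)(z-\ep w), & y\geq x^3,\\
Z^-(z)=(J-\ep S)(z-\ep w)+\ep^2Y(z), & y\leq x^3.
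\end{cases}
\end{equation}
It has the form \eqref{eq:1}. We regard both fields $Z^\pm$ as defined on the whole plane.

Let $p=(s,s^3)$, with $s$ in a compact interval of $(0,\infty)$. For $\ep=0$, the orbit of $p$ is a circle which meets $\Sigma$ only at $\pm p$, and does so transversally. It runs from $p$ to $-p$ in $\{h<0\}$ and comes back in $\{h>0\}$. Hence, for $|\ep|$ small, the forward $Z^-$-orbit and the backward $Z^+$-orbit of $p$ stay in their own zones until they meet $\Sigma$ again, at points $r^-$ and $r^+$ close to $-p$. These points and the flight times are analytic in $(s,\ep)$. We define the {\it displacement function} by
\[
\Delta(s,\ep)=E(r^-)-E(r^+),\qquad\text{where } E(z)=\tfrac12|z|^2.
\]
The function $E$ is strictly monotone along the branch $x<0$ of $\Sigma$. So the orbit of $p$ closes up exactly when $\Delta(s,\ep)=0$, and isolated zeros of $\Delta(\cdot,\ep)$ give limit cycles.

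\begin{proposition}\label{prop:dis}
The displacement function of system \eqref{eq:fam} satisfies
\[
\Delta(s,\ep)=\ep^2\,\frac{2\pi s}{1+3s^4}\,P(s)+\CO(\ep^3),
\]
where
\[
P(s)=(1+3s^4)\big(a+bs^2+c(s+s^5)\big)-s^2(s-1)(2+12s^2-s^4).
\]
\end{proposition}

The first summand of $P$ is the effect of $Y$. The second one is a delay in reaching $\Sigma$ multiplied by the jump of $\dot E$ across $\Sigma$. This is the mechanism behind the correction term $f_2^*$ found in \cite{BBLN}.

\begin{proof}
{\it The half-turn.} The matrices $J-\ep S$ and $-(J+\ep S)$ both have trace $-\ep$ and determinant $1-38\ep^2$. So they have the same eigenvalues $-\ep/2\pm i\omega$, with $\omega=1+\CO(\ep^2)$. Put $T=\pi/\omega$. Diagonalizing over $\mathbb C$, we get
\[
e^{T(J-\ep S)}=e^{-T(J+\ep S)}=-e^{-\ep T/2}\,\mathrm{Id}.
\]
Let $q^-$ be the image of $p$ under the flow of $Z^-$ at time $T$, and $q^+$ its image under the flow of $Z^+$ at time $-T$. Then
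\begin{equation}\label{eq:qp}
q^+=\ep w-e^{-\ep T/2}(p-\ep w)=-p+\ep\Big(2w+\frac\pi2\,p\Big)+\CO(\ep^2),
\end{equation}
and $q^-$ would be the same point if $Y$ were zero. By variation of constants and $e^{tJ}=\cos t\,\mathrm{Id}+\sin t\,J$,
\begin{equation}\label{eq:qm}
\begin{aligned}
q^--q^+&=\ep^2\int_0^\pi e^{(\pi-t)J}\,Y(e^{tJ}p)\,dt+\CO(\ep^3)\\
&=-2\pi\ep^2\big(cp+(a,b)\big)+\CO(\ep^3).
\end{aligned}
\end{equation}
Taking the inner product with $(q^-+q^+)/2=-p+\CO(\ep)$, we obtain
\begin{equation}\label{eq:Eq}
E(q^-)-E(q^+)=2\pi\ep^2s\big(a+bs^2+c(s+s^5)\big)+\CO(\ep^3).
\end{equation}

{\it The delay.} The flow of $Z^\pm$ carries $q^\pm$ to $r^\pm$ in a time $\tau^\pm$, which may be negative. This time vanishes for $\ep=0$, so $\tau^\pm=\CO(\ep)$, and $z=-p+\CO(\ep)$ along both arcs. Since $\nabla h(-p)=(-3s^2,1)$, along these arcs we have
\[
\dot h=\langle\nabla h(-p),-Jp\rangle+\CO(\ep)=s+3s^5+\CO(\ep).
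\]
Moreover, $h(r^\pm)=0$, while \eqref{eq:qp} and \eqref{eq:qm} give $h(q^\pm)=\pi\ep s^2(1-s)+\CO(\ep^2)$. Therefore the two delays agree to first order:
\[
\tau^\pm=\ep\tau+\CO(\ep^2),\qquad \tau=\frac{\pi s(s-1)}{1+3s^4}.
\]

{\it The jump.} Since $\langle z,Jz\rangle=0$, along the same arcs
\[
\dot E=\langle z,Z^\pm(z)\rangle=\ep\big(\langle p,Jw\rangle\pm\langle p,Sp\rangle\big)+\CO(\ep^2).
\]
Thus $E(r^\pm)=E(q^\pm)+\ep^2\tau\big(\langle p,Jw\rangle\pm\langle p,Sp\rangle\big)+\CO(\ep^3)$, and subtraction gives
\[
\Delta(s,\ep)=E(q^-)-E(q^+)-2\ep^2\tau\langle p,Sp\rangle+\CO(\ep^3).
\]
The proposition follows from \eqref{eq:Eq} and $\langle p,Sp\rangle=s^2(2+12s^2-s^4)$.
\end{proof}

\section{Bifurcation of seven limit cycles}\label{sec:bif}

It remains to choose $a$, $b$ and $c$. For $(a,b,c)=(0,-2,0)$ we have
\[
P(s)=s^3R(s),\qquad R(s)=s^4-7s^3-12s^2+12s-2,
\]
and
\begin{equation}\label{eq:R}
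R(0)=-2,\quad R(1/2)=3/16,\quad R(1)=-8,\quad R(10)=1918.
\end{equation}
This gives three positive zeros. A small change of the parameters splits the triple zero at the origin into three more, and brings a seventh one from infinity.

\begin{proposition}\label{prop:seven}
Let $a=12\delta^3$, $b=-2+12\delta$ and $c=-22\delta^2$. For $\delta>0$ sufficiently small, $P$ has $7$ simple positive zeros.
\end{proposition}

\begin{proof}
We have
\[
P(s)=s^3R(s)+(1+3s^4)\big(12\delta s^2-22\delta^2(s+s^5)+12\delta^3\big).
\]
As $\delta\to0$, with $s$ and $u$ fixed,
\[
P(s)\to s^3R(s)\qquad\text{and}\qquad \delta^{-3}P(\delta u)\to-2(u-1)(u-2)(u-3).
\]
The leading term of $P$ is $-66\delta^2s^9$. So, by \eqref{eq:R}, for small $\delta>0$ the signs of $P$ are
\[
\begin{array}{c|cccccccc}
s&\delta/2&3\delta/2&5\delta/2&7\delta/2&1/2&1&10&+\infty\\ \hline
P(s)&+&-&+&-&+&-&+&-
\end{array}
\]
Hence $P$ has seven distinct positive zeros of odd multiplicity. If one of them were multiple, all nine roots of $P$ would be positive. But the roots add up to zero, because $P$ has no term in $s^8$.
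\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $a,b,c$ as in Proposition \ref{prop:seven}, and let $s_1,\dots,s_7$ be the zeros found there. By Proposition \ref{prop:dis}, the function $\Delta(s,\ep)/\ep^2$ extends analytically to $\ep=0$, where it has a simple zero at each $s_j$. By the Implicit Function Theorem, $\Delta(\cdot,\ep)$ has simple zeros $s_j(\ep)\to s_j$ for all sufficiently small $|\ep|\neq0$. They give seven limit cycles of \eqref{eq:fam}, which tend to the circles $x^2+y^2=s_j^2+s_j^6$.
\end{proof}

\begin{example}
The value $\delta=10^{-3}$ is small enough. At the first four points of the table, the values of $10^9P$ are approximately $3.75$, $-0.69$, $1.22$ and $-1.96$. Furthermore, $P(1/2)\approx0.027$, $P(1)\approx-7.95$ and $P(10)\approx1.9\cdot10^6$. Thus system \eqref{eq:fam} with
\[
a=12\cdot10^{-9},\qquad b=-1.988,\qquad c=-22\cdot10^{-6}
\]
has at least seven limit cycles for every sufficiently small $|\ep|\neq0$.
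\end{example}

\section{Limit cycles of small amplitude}\label{sec:small}

To prove Theorem \ref{nine} we set $a=0$. This costs one zero of $P$, but it makes room for three further limit cycles near the foci. At that scale $\Sigma$ is almost a straight line, and we use the classical first order Poincar\'e--Pontryagin argument. For perturbations of piecewise linear centers with a straight switching line, see \cite{LNT}.

\begin{proof}[Proof of Theorem \ref{nine}]
Take $a=0$, $b=-2+6\delta$ and $c=-4\delta^2$. Now $\delta^{-3}P(\delta u)\to-2u(u-1)(u-2)$ as $\delta\to0$. As in Proposition \ref{prop:seven}, we can fix $\delta>0$ small, with $b<0$, and then $L$ large, so that $P$ has the signs $-,+,-,+,-,+,-$ at
\begin{equation}\label{eq:pts}
s=\delta/2,\ \ 3\delta/2,\ \ 5\delta/2,\ \ 1/2,\ \ 1,\ \ 10,\ \ L.
\end{equation}
Let $\ep>0$, $x_0=-\pi\ep/6$ and $z_0=(x_0,x_0^3)\in\Sigma$. Put $k_+=1$ and $k_-=1-\pi b>1$. With $\lambda\in\R$ to be chosen, consider the system in $\mathcal L_h$ given by
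\begin{equation}\label{eq:fam2}
\begin{aligned}
Z^+(z)&=(J+\ep S)(z-z_0)-\ep^2(k_+,0),\\
Z^-(z)&=(J-\ep S+2c\ep^2\,\mathrm{Id})(z-z_0)-\ep^2(k_-,0)+\ep^3(0,\lambda).
\end{aligned}
\end{equation}
For $p\in\Sigma$ to the right of $z_0$, we again denote by $r^-$ and $r^+$ the first returns to $\Sigma$ of the forward $Z^-$-orbit and the backward $Z^+$-orbit. Where both exist, let $D(p)$ be the abscissa of $r^+$ minus that of $r^-$.

\smallskip
{\it Signs far from the foci.} Up to terms $\CO(\ep^3)$, system \eqref{eq:fam2} is system \eqref{eq:fam} with $w$ replaced by $w+\ep(0,1)$ in both zones. These changes affect only the remainders in the proof of Proposition \ref{prop:dis}. Since $D$ and $\Delta$ have the same sign, $D$ has the signs $-,+,-,+,-,+,-$ at the points \eqref{eq:pts} when $\ep$ is small.

\smallskip
{\it Signs near the foci.} Put $z=z_0+\ep^2\zeta$, with $\zeta=(\xi,\eta)$. On bounded sets, $\Sigma$ becomes a graph that is $\CO(\ep^2)$-close to the line $\eta=0$ in the $C^1$ norm, and the fields become
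\[
\dot\zeta=J\big(\zeta-(0,k_\pm)\big)+\ep V^\pm(\zeta)+\CO(\ep^2),
\]
where $V^+(\zeta)=S\zeta$ and $V^-(\zeta)=-S\zeta+(0,\lambda)$. For $\ep=0$ and $u>0$, the orbit of $(u,0)$ consists of two circular arcs with endpoints $(\pm u,0)$. The upper one is centered at $(0,k_+)$ and the lower one at $(0,k_-)$. Let $A^+(u)$ and $A^-(u)$ be the areas between these arcs and their common chord.

Let $p\in\Sigma$ be the point with $\xi=u$. Along the perturbed arcs, the increment of $G^\pm=\frac12|\zeta-(0,k_\pm)|^2$ in forward time is $\ep\Phi^\pm+\CO(\ep^2)$, where $\Phi^\pm=\int\langle\nabla G^\pm,V^\pm\rangle\,dt$ is the outward flux of $V^\pm$ through the circular arc. On $\Sigma$ we have $G^\pm=\frac12(\xi^2+k_\pm^2)+\CO(\ep^2)$. Hence
\[
\tfrac12\big(\xi(r^-)^2-\xi(r^+)^2\big)=\ep M(u)+\CO(\ep^2),\qquad M=\Phi^++\Phi^-.
\]
So $D(p)$ has the sign of $M(u)$ for small $\ep$, provided that $M(u)\neq0$. Since $\operatorname{div}V^\pm=\pm1$ and $S\zeta$ has zero flux through the chord, the divergence theorem gives
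\[
M(u)=A^+(u)-A^-(u)-2\lambda u.
\]
As $u\to0$ we have $A^+\to\pi$ and $A^-\to0$, so $M(u)\to\pi$. As $u\to\infty$, comparison with half discs gives $A^\pm(u)=\frac\pi2(u^2+k_\pm^2)\pm2k_\pm u+\CO(1/u)$, so
\[
M(u)=2(k_++k_--\lambda)u-\frac\pi2(k_-^2-k_+^2)+\CO(1/u).
\]
Because $k_->k_+>0$, for $\lambda=k_++k_-$ there are $0<u_1<u_2$ with $M(u_1)>0>M(u_2)$. Fix a slightly smaller $\lambda$ for which these inequalities still hold. Then $M(u_3)>0$ for some $u_3>u_2$.

\smallskip
{\it Conclusion.} For small $\ep>0$ we have found ten points of $\Sigma$ at which $D$ alternates in sign. We check that $D$ is defined and analytic on the whole arc between the first point and the last one.

On $\Sigma$ we can write $z-z_0=(x-x_0)(1,\rho)$, with $\rho=x^2+xx_0+x_0^2\geq0$. For $|x|\leq2L$ we also have $\ep^2x^2=\CO(\ep^2)(x-x_0)+\CO(\ep^4)$. So, on this part of $\Sigma$,
\[
\langle\nabla h,Z^\pm\rangle=-(x-x_0)\big(1+3x^2\rho+\CO(\ep)\big)+\CO(\ep^3).
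\]
Thus, where $|x-x_0|\geq u_1\ep^2/2$, both fields cross $\Sigma$ transversally, into $\{h<0\}$ on the right of $z_0$ and into $\{h>0\}$ on the left.

The $Z^-$-arcs starting at the first and last points, together with two pieces of $\Sigma$, bound a compact region in $\{h\leq0\}$. The field $Z^-$ is a linear focus whose equilibrium $z_0+\ep^2(0,k_-)+\CO(\ep^3)$ lies outside this region. Hence every orbit that enters through the right piece must leave, and it can do so only through the left piece. The same holds for $Z^+$ in reversed time, because its equilibrium $z_0+\ep^2(0,k_+)+\CO(\ep^3)$ lies between $\Sigma$ and the innermost arc.

By transversality, $D$ is analytic on the whole arc. It changes sign at least nine times, so it has at least nine isolated zeros, and these give nine limit cycles of \eqref{eq:fam2}.
\end{proof}

\end{document}
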